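\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\Spec}{\operatorname{Spec}}
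\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\LARGE \bf Generalized hyperpolygon spaces\\[4pt] and new symplectic resolutions}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
A hyperpolygon space is a Hamiltonian reduction of $T^*(\PP^1)^n$ by $PGL_2$.
We replace the projective lines by flag varieties of arbitrary simple groups, with arbitrary actions of $SL_2$, and determine exactly when the reduction is a free quotient. There are two families. One is indexed by lists of simple Jordan algebras, and the other comes from long roots and occurs in every Lie type. The first extends to $PGL_r$, with an octonionic case for $r=3$. These reductions are conical symplectic resolutions, and in the Jordan case we find their cores and Betti numbers. Infinitely many of them, including infinitely many with $b_2=1$, are not quiver varieties, hypertoric varieties, Slodowy varieties, resolved affine Grassmannian slices or resolved quotient singularities.
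\end{quote}
}
\bigskip

Let $X$ be a smooth connected complex symplectic variety, and put $X_0=\Spec\cO(X)$.
One calls $X$ a {\em conical symplectic resolution} if $X\to X_0$ is projective and birational, and $X$ has a $\C^*$-action that scales the symplectic form with positive weight and contracts $X_0$ to a point. The fiber over that point is the {\em core}.

These varieties have an extensive theory, which is tested on a short list of examples (see \cite{Fu} and \cite[\S 2]{BPW}):
\begin{enumerate}
\item[(a)] Nakajima quiver varieties, and the other symplectic resolutions of affine quiver varieties \cite{BS2};
\item[(b)] symplectic resolutions of finite linear quotients, including the sporadic ones of \cite{Be,BS1};
\item[(c)] smooth hypertoric varieties;
\item[(d)] parabolic Slodowy varieties, that is, preimages of Slodowy slices in cotangent bundles of flag varieties;
\item[(e)] resolutions of affine Grassmannian slices by convolutions of minuscule orbits.
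\end{enumerate}
It is natural to ask how much this list misses. The case $b_2(X)=1$ is of special interest, since then $X\to X_0$ is an elementary contraction.

Our starting point is a member of class (a). Konno's hyperpolygon space \cite{Ko} is the Hamiltonian reduction of $T^*(\PP^1)^n$ by $PGL_2$, and the minimal component of its core is the space of polygons in $\R^3$ with given edge lengths. Harada and Proudfoot \cite{HP} identified the other components as compactified conormal bundles and interpreted them as moduli spaces. In this picture an edge is a point of a coadjoint orbit of $SU(2)$. We will let it be a point of a coadjoint orbit of a larger compact group, and ask only that the projections of the edges to $\R^3$ close up. Reductions of this kind usually have orbifold points, which leads to the following question.

\begin{problem}\label{problem}
Let a simple group $H$ act faithfully on a flag variety $Y$. When is the Hamiltonian reduction of $T^*Y$ by $H$ a free quotient, and which symplectic resolutions arise in this way?
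\end{problem}

Sections \ref{construction} and \ref{classification} treat the first half of the problem. We give two families of free reductions and prove that they are conical symplectic resolutions (Theorem \ref{resolution}). When $H$ has rank one there are no others (Theorem \ref{rankone}). For $H$ of any rank, the first family accounts for all the actions that remain free on the stable loci of all powers of $Y$ (Theorem \ref{powers}). In Section \ref{core} we extend the description of the core in \cite{HP} to the first family in rank one. The loci on which a short set of edges is straight are replaced by Schubert varieties (Theorem \ref{corethm}).

Section \ref{new} treats the second half. For odd $m\geq17$, reducing the cotangent bundle of the Lagrangian Grassmannian of $\C^2\otimes\C^m$ by $PGL_2$ gives a resolution with $b_2=1$ that lies in none of the classes (a)--(e). Flag varieties of $E_6$ give a second infinite series outside these classes, whose singularities are not Hamiltonian reductions of a vector space by any reductive group (Theorem \ref{main}).

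The Lie algebras in the first family were classified by Tits \cite{Ti} and by Berman and Moody \cite{BM}. GIT quotients of flag varieties by principal $SL_2$ subgroups were studied by Sepp\"anen and Tsanov \cite{ST}, and Hamiltonian reductions of minimal nilpotent orbits by Fu and Liu \cite{FL}. Our Lagrangian series lies in the fixed locus of an involution on a Kronecker quiver variety, so it is a relative of Li's $\sigma$-quiver varieties \cite{Li}. We do not solve Problem \ref{problem} for a single $Y$ in higher rank, and we make no comparison with Coulomb branches outside the list above. All constructions are algebraic and over $\C$.

\section{Generalized hyperpolygon spaces}\label{construction}

Let $G=G_1\times\dots\times G_n$ be a product of adjoint simple groups, and let $Y=\prod Y_i$, where $Y_i=G_i/P_i$ has positive dimension. Let $H\subseteq G$ be a connected subgroup with simple Lie algebra $\h$ that projects nontrivially to every $G_i$. Fix maximal tori $T\subseteq T_G$ of $H$ and $G$.

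Let $\alpha$ be an ample rational class on $Y$. After scaling, it embeds $Y$ in $\PP(V)$, where $V$ is an irreducible representation of $G$ whose highest weight we also call $\alpha$. The stabilizer $\mathfrak p_y\subseteq\g$ of a point $y$ acts on the line $y$ by a character $\lambda_y$. If $y$ is fixed by $T_G$, then $\lambda_y$ lies in the Weyl orbit of $\alpha$, and the weights of $T_yY$ are the roots $\gamma$ with $(\lambda_y,\gamma)<0$. Every root occurs at some fixed point.

For $s\in\C$, put
$$\cY_s=\{(y,\xi)\in Y\times\g^*\mid \xi|_{\mathfrak p_y}=s\lambda_y\}.$$
These twisted cotangent bundles form a smooth family of symplectic varieties with moment map $\xi$. We have $\cY_0=T^*Y$, and for $s\neq0$ the map $\xi$ identifies $\cY_s$ with a closed coadjoint orbit. The moment map for $H$ is $\mu(y,\xi)=\xi|_\h$. Let $Z_s\subseteq\cY_s$ be its zero set.

A point $(y,\xi)$ is {\em semistable} if some $H$-invariant polynomial on $V\times\g^*$, homogeneous of positive degree in $V$, does not vanish on it. Put
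$$M=Y^{\sst}/\!\!/H.$$
When $M$ is nonempty, we define the {\em generalized hyperpolygon space} $X$ to be the connected component of $Z_0^{\sst}/\!\!/H$ that contains $M$. The group $\C^*$ acts on $X$ by scaling $\xi$.

We single out two kinds of action.
\begin{description}
\item[Type I.] $H\cong PGL_r$, and every nonzero weight of $T$ on $\g$ is a root of $H$.
\item[Type II.] $H\cong SL_2$, $n\leq2$, and $\h$ projects onto the $\fsl_2$ of a long root in each $\g_i$.
\end{description}
Type I is a condition on each factor separately, and $n$ is arbitrary. It says that $\g_i$ is graded by the root system $A_{r-1}$. Such a Lie algebra is coordinatized by a Jordan algebra if $r=2$ \cite{Ti}, by an alternative algebra if $r=3$, and by an associative algebra if $r\geq4$ \cite{BM}. The finite dimensional simple ones are as follows.
$$
\begin{array}{c|c|c|l}
r&\g_i&\g_i^H&\text{coordinates}\\ \hline
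\text{any}&\fsl_{rm}&\fsl_m&m\times m\text{ matrices}\\
2&\fso_{m+3}&\fso_m&\text{spin factor}\\
2&\fsp_{2m}&\fso_m&\text{symmetric matrices}\\
2&\fso_{4m}&\fsp_{2m}&\text{quaternionic hermitian matrices}\\
2&\mathfrak e_7&\mathfrak f_4&\text{Albert algebra}\\
3&\mathfrak e_6&\mathfrak g_2&\text{octonions}
\end{array}
$$

Suppose that $\h=\fsl_r$. For $y\in Y^T$, write $\lambda_y|_\ft=(l_1,\dots,l_r)$ with $\sum l_j=0$. We call $\alpha$ {\em generic} if $\sum_{j\in I}l_j\neq0$ for every such $y$ and every nonempty proper subset $I$ of $\{1,\dots,r\}$. For $Y=(\PP^1)^n$ this is the usual condition on the edge lengths, and $X$ is Konno's space.

\begin{theorem}\label{resolution}
Suppose that the action is of type I or II, that $\alpha$ is generic, and that $M$ is nonempty. Then $X$ is a conical symplectic resolution of dimension $2(\dim Y-\dim H)$. The variety $M$ is smooth, and $T^*M$ is a dense open subset of $X$.
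\end{theorem}

The main point is that a finite stabilizer always forces instability.

\begin{lemma}\label{free}
If the action is of type I or II and $\alpha$ is generic, then $H$ acts freely, with closed orbits, on $Z_0^{\sst}$ and on $Z_s$ for every $s\neq0$.
\end{lemma}

\begin{proof}
We will show that if $1\neq t\in T$ fixes $(y,\xi)\in Z_s$, then $s=0$ and $(y,\xi)$ is unstable. This suffices. A closed orbit in $Z_0^{\sst}$ or in the affine variety $Z_s$ has a reductive stabilizer, which must then be trivial. Every orbit has a closed orbit in its closure, so every orbit is closed.

Suppose first that the action is of type I, or that it is of type II and $t\neq-1$. Represent $t$ by $\operatorname{diag}(t_1,\dots,t_r)$, let $I=\{j\mid t_j=t_1\}$, and let $S\subseteq T$ be the one dimensional subtorus on which $\lambda_y$ has weight proportional to $\sum_{j\in I}l_j$. Then $\g^t\subseteq\g^S$. In type I this holds because a root that is trivial on $t$ is trivial on $S$. In type II the nonzero weights are $\pm1$ and $\pm2$, and none of them is trivial on $t$.

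The component of $Y^t$ through $y$ is an orbit of the identity component of $G^t$, and it contains a $T_G$-fixed point. The torus $S$ commutes with that group. Hence $S$ fixes $y$ and acts on the line $y$ with the same weight as at the fixed point, which is nonzero by genericity. Since $S$ also fixes $\xi$, the point $(y,\xi)$ is unstable. On the Lie algebra of $S$ we have $0=\xi=s\lambda_y$, so $s=0$.

Now let the action be of type II and let $t=-1$. Then $\g^t$ is the direct sum of the long root subalgebras $\fsl_2^{(i)}$ and an ideal centralized by $H$. The component of $Y^t$ through $y$ is therefore $Q_1\times Q_2\times Y'$, where each $Q_i$ is a projective line or a point and $H$ acts trivially on $Y'$. Let $a_i\geq0$ be the degree of $\alpha$ on $Q_i$, and let $\xi_i$ be the restriction of $\xi$ to $\fsl_2^{(i)}$. (If $n=1$, take $Q_2$ to be a point and $\xi_2=0$.) By genericity $a_1\neq a_2$, say $a_1>a_2$.

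As a traceless matrix, $\xi_i$ has eigenvalues $\pm sa_i/2$. The equation $\mu=0$ reads $\xi_1=-\xi_2$, so $s=0$. Then $\xi_1$ and $\xi_2$ lie in the nilradical of the Borel subalgebra that fixes the $Q_1$ coordinate of $y$. For the corresponding coroot, $\xi$ has nonnegative weights and the weights of $y$ are at least $a_1-a_2>0$. Thus $(y,\xi)$ is unstable.
\end{proof}

\begin{proof}[Proof of \ref{resolution}]
By Lemma \ref{free}, $X$ is smooth and symplectic of the stated dimension $2d$, and its form has weight one. The points with $y\in Y^{\sst}$ form the open subset $T^*M$. It remains to see that $X\to X_0$ is a conical resolution. We deform to an affine variety, as is done for quiver varieties in \cite{CV}.

Let $\cX$ be the component containing $X$ of the GIT quotient of $\bigcup_sZ_s$. By Lemma \ref{free}, the map $s:\cX\to\C$ is smooth. The variety $\cX$ is projective over the cone $(\g^*\times\C)/\!\!/H$. Hence $\cO(\cX)$ is a graded domain that is finite over the coordinate ring of this cone. It follows that $\cO(\cX)$ is nonnegatively graded, with only constants in degree zero. The same holds for $\cO(X)$.

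The map $\pi:\cX\to\Spec\cO(\cX)$ is projective and surjective, with connected fibers. Every point of $\cX$ flows under $\C^*$ into the fiber over the vertex. So $s^{-1}(0)$ is connected, and equals $X$.

For $s\neq0$, the orbits in the affine variety $Z_s$ are closed and free. All points of $Z_s$ are therefore semistable, and the quotient is affine. Thus $\pi$ has finite fibers away from $s=0$, and $\Spec\cO(\cX)$ has dimension $2d+1$. Its subvariety $\pi(X)$ is the zero set of $s$, so it has dimension $2d$. Therefore the projective map $X\to X_0$ is generically finite. It has connected fibers, so it is birational.
\end{proof}

\section{Classification}\label{classification}

We return to an arbitrary pair $(Y,H)$ as at the start of Section \ref{construction}.

\begin{theorem}\label{rankone}
Suppose that $\h\cong\fsl_2$. Then $H$ acts freely on $Z_0^{\sst}$ if and only if $\alpha$ is generic and the action is of type I or II.
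\end{theorem}

\begin{theorem}\label{powers}
Let $H$ have any rank. If the action is not of type I, then there are an integer $N$ and a nonempty open set of ample classes on $Y^N$ for which some stable point of $Y^N$ has a nontrivial stabilizer.
\end{theorem}

\begin{remark}
In type I, the proof of Lemma \ref{free} shows that a point fixed by a nontrivial semisimple element is fixed by a torus, for any $\alpha$. So Theorem \ref{powers} characterizes type I. These are exactly the edges that can be repeated at will without creating finite stabilizers.
\end{remark}

We first describe stability in rank one. Fix a standard triple $e,h,f$ in $\h$ with $h\in\ft$, and let $B$ be the Borel subgroup with Lie algebra $\langle h,e\rangle$. Subscripts will indicate eigenvalues of $h$. By the Hilbert--Mumford criterion \cite{Kg}, a point $(y,\xi)$ is unstable if and only if
$$g^{-1}y\subseteq V_{>0}\quad\text{and}\quad g^{-1}\xi\in(\g^*)_{\geq0}$$
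for some $g\in H$. In that case we say that $gBg^{-1}$ {\em destabilizes} it. Two distinct Borel subgroups are opposite with respect to a common torus, so a nonzero vector has only positive weights for at most one of them. In particular, the destabilizing Borel subgroup is determined by $y$. If $y$ is fixed by a noncentral element of $T$, it must be $B$ or the opposite of $B$.

For a component $C$ of $Y^T$, let $k(C)$ be the value of $\lambda_y(h)$ on $C$. Call $C$ {\em short} if $k(C)<0$ and {\em long} if $k(C)>0$. Put
$$Y_C=\{y\in Y\mid \lim_{t\to0}t\cdot y\in C\},\qquad c(C)=\operatorname{codim}Y_C.$$
The set $Y_C$ is an orbit of the parabolic subgroup with Lie algebra $\g_{\geq0}$. The unstable locus of $Y$ is the disjoint union of the sets $H\times_BY_C$ with $C$ long. For $Y=(\PP^1)^n$ the components are indexed by subsets of $\{1,\dots,n\}$, and our terms agree with those of \cite{HP}. Checking the two Borel subgroups that contain $T$ gives the following.

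\begin{lemma}\label{stable}
Let $y\in C$. If $k(C)=0$, then $(y,0)$ is semistable. If $\xi\neq0$ has pure weight $w$ and $w\,k(C)<0$, then $(y,\xi)$ is semistable.
\end{lemma}

\begin{proof}[Proof of \ref{rankone}]
One direction is Lemma \ref{free}. Suppose conversely that $H$ acts freely on $Z_0^{\sst}$. Then $\alpha$ is generic by Lemma \ref{stable}.

Suppose that a root $\gamma$ of $G$ has $\gamma(h)=w\geq3$. Let $t\in T$ be the image of an element of order $w$ in the torus of $SL_2$; it is not central. Choose a $T_G$-invariant curve in $Y$ with tangent weights $\pm\gamma$. It is fixed pointwise by $t$. Let $k_-<k_+$ be the weights of $h$ at its two fixed points $y_-$ and $y_+$.

If $k_-<0<k_+$, a general point of the curve, with $\xi=0$, is semistable. If $k_+<0$, take the covector $\xi$ of weight $\gamma$ at $y_+$. Then $(y_+,\xi)$ is semistable by Lemma \ref{stable}, and $\mu(y_+,\xi)=0$ because $\h^*$ has no weight $w$. The case $k_->0$ is symmetric. In each case $t$ fixes a point of $Z_0^{\sst}$, a contradiction.

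So the weights of $h$ on $\g$ lie in $\{0,\pm1,\pm2\}$. If $\pm1$ does not occur, the action is of type I. Assume that it does. Then $H\cong SL_2$, and we write $\sigma=-1\in H$. Let $\Phi$ be the set of roots $\gamma$ of $G$ with $\gamma(h)=2$.

\begin{claim}\label{two}
Each component $Y'$ of $Y^\sigma$ contains a $T_G$-fixed point whose weight $\lambda$ has the following properties: $\lambda(h)>0$, at most one $\gamma\in\Phi$ has $(\lambda,\gamma)>0$, and at most one has $(\lambda,\gamma)<0$.
\end{claim}

Indeed, every point of $Y'$ is unstable. Since $\dim H/B=1$, there is a long $C\subseteq Y'$ such that $Y_C\cap Y'$ has codimension at most one in $Y'$. At a $T_G$-fixed point $y\in C$, this codimension is the number of $\gamma\in\Phi$ with $(\lambda_y,\gamma)>0$. If two roots of $\Phi$ had $(\lambda_y,\gamma)<0$, then the weight $-2$ part of $T_y^*Y$ would have dimension at least two. It would contain a nonzero $\xi$ with $\mu(y,\xi)=0$. This point is semistable by Lemma \ref{stable} and fixed by $\sigma$, which is impossible. The claim follows.

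Write $\Phi=\bigsqcup\Phi_i$ and $h=\sum h_i$ according to the factors of $G$, and let $J_i$ be the span of the root spaces of $\Phi_i$. This is the top graded piece of the $i$th factor of $\g$, so it is irreducible under the connected group $G^T$. Consequently $J_i$ lies in a single simple ideal $\mathfrak s_i$ of $\g^\sigma$. This ideal is generated by the root spaces of $\pm\Phi_i$, and it contains $h_i$. Computing the Killing form of $\mathfrak s_i$ against $h_i$ gives
\begin{equation}\label{sum}
\lambda(h_i)=b_i\sum_{\gamma\in\Phi_i}(\lambda,\gamma)
\end{equation}
for all weights $\lambda$, with a constant $b_i>0$.

Choose $Y'$ so that every $\mathfrak s_i$ acts nontrivially on it. This can be done factor by factor, because every root is a tangent weight at some fixed point. Take $\lambda$ as in Claim \ref{two}. Each $\Phi_i$ contains a root that is not orthogonal to $\lambda$, since otherwise the ideal $\mathfrak s_i$ would fix a point of $Y'$ and hence all of $Y'$. Therefore $n\leq2$.

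Suppose that $|\Phi_i|\geq2$. Consider the polynomial
$$\Delta(x)=\det\Big((\operatorname{ad}x)^2:\bigoplus_{\gamma\in\Phi_i}\g^{-\gamma}\to J_i\Big),\qquad x\in J_i,$$
where $\g^{-\gamma}$ denotes a root space. It is a semi-invariant of $G^T$, and it does not vanish at the $i$th component of $e$. It is not divisible by any coordinate $x_{\gamma_0}$, because $J_i$ has no invariant hyperplane. Each of its monomials $\prod x_\gamma^{n_\gamma}$ satisfies $\sum n_\gamma\gamma=2\sum_{\Phi_i}\gamma$. So for every $\gamma_0\in\Phi_i$,
\begin{equation}\label{omit}
\lambda(h_i)\text{ is a nonnegative combination of the }(\lambda,\gamma),\ \gamma\in\Phi_i\smallsetminus\{\gamma_0\}.
\end{equation}

By \eqref{sum} and Claim \ref{two}, exactly one root $\gamma_+\in\Phi$ pairs positively with $\lambda$. If $\gamma_+\in\Phi_i$, then \eqref{omit} gives $\lambda(h_i)\leq0$, and \eqref{sum} gives $\lambda(h_j)\leq0$ for $j\neq i$. This contradicts $\lambda(h)>0$. If $\gamma_+\notin\Phi_i$, then exactly one root of $\Phi_i$ is not orthogonal to $\lambda$. Now \eqref{sum} gives $\lambda(h_i)<0$ while \eqref{omit} gives $\lambda(h_i)=0$.

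Hence each $J_i$ is a line. Being the top graded piece, it is a highest root space, and the action is of type II.
\end{proof}

\begin{proof}[Proof of \ref{powers}]
Let $\Psi$ be the set of nonzero weights of $T$ on $\g$. It contains the roots of $H$. Suppose that every subset of $\Psi$ that spans $\ft^*$ generates the character lattice of $T$. Applied to the simple roots, this shows that $H$ is adjoint. Exchanging a simple root for the highest root shows that all coefficients of the highest root are $1$, so $H\cong PGL_r$.

Let $\psi=(l_1,\dots,l_r)\in\Psi$ and $I=\{j\mid l_j>0\}$. Together with the roots supported on $I$ or on its complement, $\psi$ generates a sublattice of index $\sum_{j\in I}l_j$. This index is $1$, so $\psi$ is a root and the action is of type I.

If the action is not of type I, there is therefore an element $1\neq t\in T$ of finite order such that the weights in $\Psi$ that are trivial on $t$ span $\ft^*$. The pointwise stabilizer of $Y^t$ in $H$ is finite. Indeed, an element of its Lie algebra vanishes at all $T_G$-fixed points, so it lies in $\h\cap\ft_G=\ft$. It also acts trivially on the tangent spaces of $Y^t$, so it is killed by a spanning set of weights. Choose $y_1,\dots,y_p\in Y^t$ with finite common stabilizer.

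Take a compact form $K$ of $G$ compatible with $H$ and $T_G$, and identify $Y$ with a coadjoint orbit in $\fk^*$. The convex hull of $Y^t$ is invariant under $K^t$, and it contains the convex hull of the Weyl orbit of $\alpha$. Every element of $(\fk^*)^t$ is conjugate under $K^t$ into the dual Cartan subalgebra, so this hull is a neighborhood of $0$ in $(\fk^*)^t$. We can thus extend our list to $y_1,\dots,y_N\in Y^t$ with $\sum a_jy_j=0$ for some $a_j>0$.

This point of $(Y^t)^N$ is a zero of the moment map of $H\cap K$ for the class $(a_1\alpha,\dots,a_N\alpha)$. Its stabilizer is finite, so the moment map is a submersion there. So is its restriction to $(Y^t)^N$, regarded as a map to the $t$-invariants. By the implicit function theorem, every nearby class has a $t$-fixed zero with finite stabilizer. By the Kempf--Ness theorem, such a point is stable.
\end{proof}

\begin{example}
Let $Y$ be the full flag variety of a simple group $G$ of rank at least two, and let $H$ be the $SL_2$ of a long root. Every ample $\alpha$ is generic. A simple reflection does not make the highest root negative, so every long component has $c(C)\geq2$, and $M$ is nonempty. For $G=E_8$ we obtain a symplectic resolution of dimension $234$ with a Hamiltonian action of $E_7$.
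\end{example}

\section{The core}\label{core}

In this section the action is of type I with $H=PGL_2$, the class $\alpha$ is generic, and $M$ is nonempty. Put $d=\dim M$. For a component $C$ of $Y^T$, let $C^-$ be its image under the nontrivial element of the Weyl group of $H$. At a point of $C$, the weights $-2$ and $2$ occur in the tangent space of $Y$ with multiplicities $c(C)$ and $c(C^-)$.

A covector at a point of $Y_C$ is conormal to $Y_C$ exactly when it has weight $2$ as an element of $\g^*$. For such a covector, $\mu=0$ is the single equation $\xi(f)=0$. When $C$ is short, put
\begin{align*}
\Lambda_C&=\{(y,\xi)\mid y\in Y_C,\ \xi\neq0\text{ conormal to }Y_C,\ \xi(f)=0\},\\
F_C&=\{(y,\xi)\in\Lambda_C\mid y\in C\}/T.
\end{align*}

\begin{theorem}\label{corethm}
The quotient $Z_0^{\sst}/H$ is connected, and
$$X^{\C^*}=M\sqcup\bigsqcup_{C\text{ short}}F_C.$$
The set of points whose limit as $\lambda\to\infty$ lies in $F_C$ is the bijective image of $\Lambda_C/B$. The core is the union of $M$ and these sets. Its irreducible components other than $M$ are indexed by the connected components of the $F_C$.
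\end{theorem}

\begin{remark}
For $Y=(\PP^1)^n$, let $C$ correspond to a short subset $S$. Then $Y_C$ parametrizes configurations in which exactly the edges in $S$ point in a given direction. We recover Konno's fixed component $F_C=\PP^{|S|-2}$, and the closure of $\Lambda_C/B$ is the component $U_S$ of \cite{HP}. In general the vector field $f$ can vanish along part of $C$, and then $F_C$ is not a projective bundle over $C$.
\end{remark}

\begin{proof}[Proof of \ref{corethm}]
We work on all of $Z_0^{\sst}/H$. If $[y,\xi]$ is fixed, then freeness gives a cocharacter $\rho$ of $H$ with $\rho(\lambda)(y,\xi)=(y,\lambda\xi)$. If $\rho$ is trivial, the point lies in $M$. Otherwise we conjugate $\rho$ to a dominant cocharacter of $T$, which determines $(y,\xi)$ up to $T$. Then $y$ lies in some $C$, and $\xi$ is nonzero of weight $2$. Such a point is semistable if and only if $C$ is short. This gives the fixed set.

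The orbit of $f$ under $G^T$ is dense in $\g_{-2}$, and $\g_{-2}$ generates the normal bundle of $Y_C$ along $C$. So the equation $\xi(f)=0$ does not hold identically on a nonzero conormal bundle. Each component of $F_C$ therefore has dimension
$$\dim C+c(C)-2=d-\big(c(C^-)-1\big).$$
The symplectic form pairs the $\C^*$-weights $j$ and $1-j$. By the Bia{\l}ynicki-Birula theorem, the points that flow up to a given point of $F_C$ thus form an affine space of dimension $c(C^-)-1$.

Let $(y,\xi)\in\Lambda_C$, and let $y_0\in C$ be the limit of $y$. Then $(t\cdot y,\xi)=t\cdot(y,t^{-2}\xi)$ tends to the semistable point $(y_0,\xi)$. Hence $(y,\xi)$ is semistable, and $[y,\xi]$ flows up to $[y_0,\xi]$. The map from $\Lambda_C/B$ is injective, because $\xi$ has positive weight for only one Borel subgroup.

The abelian group $\exp(\g_{>0})$ fixes $\xi$ and is transitive on the fiber of $Y_C$ over $y_0$. The fiber of $\Lambda_C/B$ over $[y_0,\xi]$ is the quotient of that affine space by translation along $e$. We have $e\cdot y_0\neq0$, since a highest weight vector cannot have negative weight. So this fiber is also an affine space of dimension $c(C^-)-1$. An injective endomorphism of affine space is surjective, which proves the description of the flow. The core is the set of points that have a limit as $\lambda\to\infty$, and each of the pieces just described has dimension $d$.

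Finally, $H\times_BY_{C^-}$ injects into the unstable locus of $Y$, and $M$ is nonempty, so $c(C^-)\geq2$. Hence $M$ is the only fixed component without negative weights. Every connected component of the quotient contains such a component, so the quotient is connected.
\end{proof}

Write $P(\cdot)=\sum_ib_i\,q^{i/2}$ for the Poincar\'e polynomial.

\begin{corollary}\label{betti}
We have
\begin{align*}
P(X)&=P(M)+\sum_{C\text{ short}}q^{c(C^-)-1}P(F_C),\\
P(M)&=\frac{P(Y)}{1-q^2}-\sum_{C\text{ long}}q^{c(C)-1}\frac{P(C)}{1-q}.
\end{align*}
\end{corollary}

\begin{proof}
The first formula expresses the perfection of the Bia{\l}ynicki-Birula decomposition of $X$, with the indices found above. The second is Kirwan's formula \cite{Ki} for the unstable strata $H\times_BY_C$.
\end{proof}

\begin{example}\label{albert}
Let $J$ be the Jordan algebra of $3\times3$ hermitian matrices over the composition algebra $\mathbb A$ of dimension $a=1,2,4$ or $8$. Let $Y$ be the corresponding variety $LG(3,6)$, $Gr(3,6)$, $OG(6,12)$ or $E_7/P_7$. It has dimension $3a+3$ and lies in $\PP(\C\oplus J\oplus J^*\oplus\C)$, where $h$ has weights $-3,-1,1,3$. These are odd, so $\alpha$ is generic.

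The fixed components are two points and two copies of the projective plane $\mathbb A\PP^2$, with $c=0,\,1,\,a+2,\,3a+3$ in order of weight. The short point contributes nothing. On the short plane, $f$ is the trace form, so $F_C$ is the smooth hyperplane section $\mathbb A\PP^2_0$. Thus $X$ has dimension $6a$, its core has two components, and
$$P(X)=\frac{1-q^{3a+2}+q(1-q^a)P(\mathbb A\PP^2)}{1-q^2}+q^{a+1}P(\mathbb A\PP^2_0).$$
For $a=8$ this is a resolution of dimension $48$ with $b_2=1$, Euler characteristic $145$, and an action of $F_4$. The four varieties $M$ are presumably the varieties of reductions of Iliev and Manivel \cite{IM}, but we neither prove nor use this.
\end{example}

\section{New symplectic resolutions}\label{new}

Many of our spaces, beginning with Konno's, belong to the classes (a)--(e). We now give two series that do not.

For odd $m\geq7$, let $X_m$ be the space attached to $H=PGL_2$ and the Lagrangian Grassmannian $Y$ of $\C^2\otimes\C^m$. Here $\C^2$ is symplectic and $\C^m$ is orthogonal. For $k\geq0$, let $X'_k$ be the space attached to $H=PGL_3$ and
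$$Y=E_6/P_3\times(E_6/P_4)^k,\qquad\alpha=(\omega_3,\varepsilon\omega_4,\dots,\varepsilon\omega_4),$$
with $\varepsilon>0$ small and Bourbaki's numbering. We will check below that Theorem \ref{resolution} applies, so that
$$\dim X_m=m(m+1)-6,\qquad\dim X'_k=34+58k.$$

\begin{theorem}\label{main}
Let $X$ be $X_m$ with $m\geq17$, or $X'_k$ with $k\geq4$. As a symplectic variety, $X$ is not a nontrivial product and is not isomorphic to a member of any of the classes {\rm(a)--(e)}. Moreover:
\begin{enumerate}
\item[\rm1)] $b_2(X_m)=1$;
\item[\rm2)] the affinization of $X'_k$ is not Poisson isomorphic to the reduced Hamiltonian reduction $\mu^{-1}(0)/\!\!/K$ of a symplectic representation of any reductive group $K$. The same holds for the case $a=8$ of Example \ref{albert}.
\end{enumerate}
\end{theorem}

\begin{remark}
There are two obstructions. The symmetry algebra of $X$ has the wrong Lie type for classes (a) and (b). The core component $M$ has too few symmetries, compared with its dimension, for classes (c) and (e) and the classical members of (d). The bounds on $m$ and $k$ serve only to exclude the finitely many exceptional members of (d).
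\end{remark}

The affinization of a conical symplectic resolution has finitely many symplectic leaves \cite{Ka}. A leaf that is a point is therefore fixed by every conical action, and must be the vertex. In our examples the form has weight one, so the ideal $\m$ of the vertex is a Poisson ideal and the vertex is a leaf. Hence the vertex, the core and the Lie algebra $\m/\m^2$ depend only on the symplectic variety $X$.

\begin{lemma}\label{symmetry}
In the setting of Theorem \ref{resolution}, suppose that $G=\Aut^0(Y)$ and that the unstable locus of $Y$ has codimension at least three. Put $\fc=\g^H$. Then
$$\operatorname{Pic}(M)_\Q=\operatorname{Pic}(Y)_\Q,\qquad H^0(M,T_M)=\fc,$$
and $\m/\m^2$ is an extension of $\fc$ by a nilpotent ideal.
\end{lemma}

\begin{proof}
Line bundles on $M$ are equivariant line bundles on $Y^{\sst}$, and these extend uniquely to $Y$. Since $H$ is semisimple, this gives the first statement. By the codimension bound, $H^0(Y^{\sst},\cO)=\C$, $H^1(Y^{\sst},\cO)=0$ and $H^0(Y^{\sst},T_Y)=\g$. If $p:Y^{\sst}\to M$ is the quotient map, the sequence
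$$0\to\h\otimes\cO\to T_{Y^{\sst}}\to p^*T_M\to0$$
gives $H^0(M,T_M)=(\g/\h)^H=\fc$.

Restriction to $T^*M$ embeds the degree one functions on $X$ in $H^0(M,T_M)$, and the moment map for $\fc$ shows that this is onto. The bracket has degree $-1$, so the part of $\m/\m^2$ in degrees at least two is a nilpotent ideal.
\end{proof}

\begin{lemma}\label{linear}
Let $K$ be a reductive group, not necessarily connected, and let $W$ be a symplectic representation. Suppose that $(\mu^{-1}(0)/\!\!/K)_{\rm red}$ has a leaf that is a point. Then the origin is such a leaf, and the Levi factor of its Lie algebra $\m/\m^2$ has only classical simple factors. If the affinization of a member of class {\rm(a)} or {\rm(b)} has a leaf that is a point, the simple factors there have type $A$ or $C$.
\end{lemma}

\begin{proof}
The symplectic space $W^K$ splits off as a factor, so $W^K=0$. All nonconstant homogeneous invariants then have degree at least two, and the bracket has degree $-2$. So the origin is a leaf, and modulo a nilpotent ideal $\m/\m^2$ is a quotient of $\fsp(W)^K$. This algebra has a factor $\mathfrak{gl}$ for each dual pair of non-self-dual irreducible constituents of $W$, a factor $\fsp$ for each orthogonal constituent, and a factor $\fso$ for each symplectic constituent. The size of each factor is the multiplicity of the constituent.

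For a quiver, the self-dual constituents are adjoint or trivial representations, so no factor $\fso$ occurs. This also covers smooth quiver varieties, whose affinizations are affine quiver varieties. Indeed, reflection isomorphisms \cite{Ma} move the dimension vector, an indivisible imaginary root, into the fundamental region. There the moment map is flat \cite{Su}, and then the affinization is the affine quiver variety \cite[\S2.1]{BL}.

If $K$ is finite and $W/K$ has a symplectic resolution, then $K$ is generated by elements whose fixed spaces have codimension two \cite{Ve}. A nontrivial constituent therefore has multiplicity at most two, and only $\fsl_2$ can occur.
\end{proof}

Say that a projective variety $Z$ has an {\em almost homogeneous quotient} if some connected algebraic group acts on $Z$ and there is an equivariant morphism from $Z$ onto a variety of positive dimension that has a dense orbit.

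\begin{lemma}\label{homogeneous}
Let $Z$ be an irreducible component, of positive dimension, of the core of a variety in class {\rm(c)} or {\rm(e)}, or of a parabolic Slodowy variety of a classical group. Then $Z$ has an almost homogeneous quotient.
\end{lemma}

\begin{proof}
In class (c), $Z$ is a toric variety \cite{BD}.

In class (e), the core consists of chains $L_0,\dots,L_p$ in an affine Grassmannian, with fixed ends and prescribed minuscule steps. Let $L_i$ be the first term that varies on $Z$. Then $Z$ is a component of the variety of chains from $L_{i-1}$ to $L_p$. The identity component of the common stabilizer of these two points acts on $Z$, through a finite dimensional quotient. It acts on the flag variety of possible $L_i$ through a parabolic subgroup, so with finitely many orbits. The image of $Z$ in that flag variety therefore has a dense orbit.

In class (d), the core consists of flags $U_1\subset U_2\subset\cdots$ in the standard representation $U$, self-dual outside type $A$, with $xU_j\subseteq U_{j-1}$ for a fixed nilpotent $x$. Let $U_i$ be the first term that varies on $Z$. Replacing $U$ by $U/U_{i-1}$ in type $A$, and by $U_{i-1}^\perp/U_{i-1}$ otherwise, we may assume that $i=1$. The connected centralizer of $x$ acts on $Z$, and it is enough to show that it has finitely many orbits on the subspaces $U_1$ of $\ker x$.

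Filter $\ker x$ by its intersections with the images of the powers of $x$. The centralizer induces every automorphism of $\ker x$ that preserves this filtration and, outside type $A$, preserves the natural nondegenerate symmetric or skew forms on the graded pieces. Two subspaces with the same associated graded are conjugate under the unipotent part of this group. Witt's theorem then leaves finitely many orbits.
\end{proof}

\begin{proof}[Proof of \ref{main}]
We first verify the hypotheses of Lemma \ref{symmetry}. In all cases $G=\Aut^0(Y)$ by \cite{De}.

For $X_m$, let $v_+,v_-$ be a weight basis of $\C^2$. The components of $Y^T$ are
$$C_j=\{v_+\otimes E\ \oplus\ v_-\otimes E^\perp\mid E\subseteq\C^m,\ \dim E=j\}.$$
In the Pl\"ucker embedding $k(C_j)=2j-m$, which is odd, so $\alpha$ is generic. We have $c(C_j)=j(j+1)/2$, which is at least $10$ when $C_j$ is long. Thus the unstable locus has codimension at least nine, and $\fc=\fso_m$. Corollary \ref{betti} gives $b_2(X_m)=1$.

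For $X'_k$, consider first the factor $E_6/P_3$. The $A_2$-grading of $\mathfrak e_6$ is given by the coefficients of the simple roots numbered $1$ and $6$, so the fundamental coweights of $H$ are $\omega_1^\vee$ and $\omega_6^\vee$. Their values on $\omega_3$ are $5/3$ and $4/3$. These are not integers, so $\omega_3$ is generic.

We claim that $w\omega_3$ is positive on both coweights for every minimal coset representative $w$ of length at most five. It suffices to show that the simple roots $1$ and $6$ have coefficient at most one in $\omega_3-w\omega_3$. The support of $w$ is connected and contains the node $3$. If it has type $A$, then $\omega_3$ restricts to a fundamental weight, the nodes $1$ and $6$ can only be end nodes, and the claim is clear. Otherwise the support contains the nodes $2,3,4,5$. If it also contains $1$ or $6$, then five simple reflections occur once each, and all five coefficients equal one.

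Every unstable point can be moved by $H$ into a Schubert cell whose weight $w\omega_3$ is negative on one of the two coweights. By the claim, such cells have codimension at least six. They are stable under a Borel subgroup of $H$, so the unstable locus has codimension at least three.

For small $\varepsilon$, the class $\alpha$ on $Y$ is generic and stability is decided by the first factor. So Lemma \ref{symmetry} applies, with $\fc$ the Lie algebra of $G_2^{k+1}$. The variety $M$ is a bundle with fiber $(E_6/P_4)^k$ over $M_1=(E_6/P_3)^{\sst}/H$, which has dimension $17$ and Picard rank one.

In Example \ref{albert} with $a=8$, the unstable locus has codimension nine and $\fc=\mathfrak f_4$. Lemma \ref{linear} now proves statement 2), and it excludes classes (a) and (b) for both series.

Next we show that $M$ has no almost homogeneous quotient $\varphi:M\to N$. Passing to the Stein factorization, we may assume that $\varphi_*\cO_M=\cO_N$. By Blanchard's lemma, $\Aut^0(M)$ then acts on $N$, and it has a dense orbit. For $X_m$, the Picard rank is one, so $\varphi$ is finite. This is impossible, because
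$$\dim M=\tfrac12m(m+1)-3>\tfrac12m(m-1)=\dim\fc.$$

For $X'_k$, let $D$ be the pullback of an ample class on $N$, and suppose that $D$ is nonzero on exactly $p$ of the factors $E_6/P_4$. It is ample on their product, so $\dim N\geq29p$. The other factors are contracted by $\varphi$, so their copies of $G_2$ act trivially on $N$. Hence $\dim N\leq14(p+1)$, which forces $p=0$. Then $D$ is pulled back from an ample class on $M_1$, and $\dim N=17>14$, a contradiction.

Since $M$ is a component of the core, Lemma \ref{homogeneous} excludes classes (c) and (e) and the Slodowy varieties of classical groups. A Slodowy variety of an exceptional simple group has dimension at most $240$, whereas $\dim X_m\geq300$ and $\dim X'_k\geq266$.

It remains to exclude products, which also disposes of Slodowy varieties of groups that are not simple. A decomposition of $X$ as a symplectic variety would decompose its core. It would give $M=Z'\times Z''$, where both factors have positive dimension because $M$ is Lagrangian. For $X_m$ this contradicts the Picard rank.

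For $X'_k$, write the pullback $D$ of an ample class on $M_1$ as $D'+D''$, with $D'$ and $D''$ nef classes from the two factors. Both vanish on the fibers of $M\to M_1$, so both are multiples of $D$. One of them, say $D''$, is therefore zero. Then $M\to M_1$ factors through $Z'$, and $Z''$ is a direct factor of $(E_6/P_4)^k$. So $Z''$ is homogeneous, and $M\to Z''$ is an almost homogeneous quotient. We have shown that there is none.
\end{proof}

\end{document}
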